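# A short proof of the spectral gap of the ferromagnetic spin-J XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koma, Nachtergaele and Starr proved that the ferromagnetic XXZ chain has a spectral gap above its kink ground states, for every spin $J$ and every anisotropy $\Delta>1$. We prove this with two commutators and the Cauchy–Schwarz inequality. The proof uses neither the spin-½ case nor any formula or estimate for the ground states. It gives an explicit bound: the gap is at least $1-\Delta^{-1}$ for every $J$.

## 1. Results

Fix $J\in\{\frac12,1,\frac32,\dots\}$ and $\Delta>1$, and put
$$N=2J,\qquad A=\sqrt{1-\Delta^{-2}}.$$
On a finite interval $\Lambda\subset\mathbb Z$ the Hamiltonian is $H_\Lambda=\sum_{\{x,x+1\}\subset\Lambda}h_x$, where
$$h_x=J^2-S^3_xS^3_{x+1}-\Delta^{-1}\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\big)+JA\,(S^3_x-S^3_{x+1}). \tag{1}$$
Each $h_x$ is nonnegative, as (3) below shows.

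A state $\omega$ of the infinite chain has *zero energy* if $\omega(h_x)=0$ for all $x$. The all-up and all-down states are examples. A *kink state* is a zero-energy state with $\omega(S^3_x)\to\pm J$ as $x\to\pm\infty$. This includes all the kink ground states of [1, 2, 3], and we use no other property of them.

In the GNS representation $(\pi,\Omega)$ of a zero-energy state, the Hamiltonian $H_\omega$ is the closure of the operator
$$\pi(X)\Omega\ \longmapsto\ \sum_x\pi([h_x,X])\,\Omega\qquad(X\text{ a local observable}).$$
This closure is self-adjoint, as it is for a ground state of any translation-invariant finite-range interaction [4, §6.2]. The gap above $\omega$ is
$$\gamma(\omega)=\inf\big(\operatorname{spec}H_\omega\setminus\{0\}\big).$$

Define
$$R=\sqrt{N^2\Delta^{-2}+(N-1)^2A^2},\qquad \gamma_*=N-R .$$
Since $R$ is the length of the plane vector $(N-1)(\Delta^{-1},A)+(\Delta^{-1},0)$, we have $R\le N-1+\Delta^{-1}$. Hence
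$$\gamma_*\ \ge\ 1-\Delta^{-1}>0. \tag{2}$$

**Theorem 1.** *For every finite interval $\Lambda$ we have $H_\Lambda^2\ge\gamma_*H_\Lambda$. Equivalently, every nonzero eigenvalue of $H_\Lambda$ is at least $\gamma_*$.*

**Theorem 2.** *The gaps above the all-up and all-down states are*
$$\gamma_{\rm up}=\gamma_{\rm down}=2J(1-\Delta^{-1}).$$
*The gap above every kink state satisfies*
$$0<\gamma_*\le\gamma_{\rm kink}\le\gamma_{\rm up}.$$

Theorem 2 is the main theorem of [3], with the explicit constant $\gamma_*$ added.

### Previous results

For $J=\frac12$, Koma and Nachtergaele [5] used the quantum group symmetry to show that the gap is exactly $1-\Delta^{-1}$. Spitzer and Starr [6] recovered the sharp lower bound by the martingale method. For general $J$, I know of two proofs.

* **Koma, Nachtergaele and Starr [3]** embed the chain in a spin-½ ladder with $2J$ legs and apply [5]. They control the remaining states by a compactness argument, which needs convergence and tail estimates for the ground states. This gives no explicit constant. They note that the formula for $\gamma_{\rm up}$ and the inequality $\gamma_{\rm kink}\le\gamma_{\rm up}$ were already well known.
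* **Caputo and Martinelli [7]** prove the stronger bound $c(\Delta)J$, with an unspecified $c(\Delta)>0$. They pass to an exclusion process on the ladder and induct on the number of legs, starting from the spin-½ gap. The induction requires fine equivalence-of-ensembles estimates.

### What is new

The main contribution is the proof of Theorem 1, a direct computation that treats all spins, lengths and magnetizations at once. It needs no ladder, induction, compactness argument or previously known gap.

To my knowledge the constant $\gamma_*$ is also new for $J>\frac12$. It is exact for $J=\frac12$, where $\gamma_*=\gamma_{\rm up}$. For every $J$ it tends to $1$ as $\Delta\to\infty$, which is the gap of the Ising kink Hamiltonian.

Sections 2 and 3 contain the complete proof of Theorems 1 and 2. An appendix, not needed for them, shows that the same computation gives the Caputo–Martinelli bound for the chain with an explicit constant.

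The tools are classical. The boson representation of spins is Schwinger's [8], and $K_x$ below is an anisotropic version of the singlet bond operator used in [9]. Proving a gap through $H^2\ge\gamma H$ is the approach of Knabe [10] and of the Bochner–Bakry–Émery method (see [11]). Normal ordering of $H^2$ also underlies the recent proof of the Laughlin gap [12]. The idea specific to this proof is Step 4, where the positivity of the *antikink* interaction absorbs the error terms.

## 2. Proof of Theorem 1

Let $\Lambda=\{1,\dots,L\}$ with $L\ge2$, and write $H=H_\Lambda$.

### Step 1. Factor the interaction

At each site take two boson modes $a_x,b_x$, with $[a_x,a_x^*]=[b_x,b_x^*]=1$ and with different modes commuting. All vectors below contain finitely many bosons. Put
$$n_x=a_x^*a_x+b_x^*b_x,\qquad s_x=\tfrac12(a_x^*a_x-b_x^*b_x).$$
The Hilbert space $\mathcal H$ of the spin chain is the subspace on which $n_x=N$ for all $x$. On it, $S^3_x=s_x$ and $S^1_x+iS^2_x=a_x^*b_x$.

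Define
$$K_x=\alpha\,a_xb_{x+1}-\beta\,b_xa_{x+1},\qquad \alpha=\sqrt{\tfrac{1+A}2},\quad\beta=\sqrt{\tfrac{1-A}2}.$$
Since $\alpha^2+\beta^2=1$, $\alpha^2-\beta^2=A$ and $2\alpha\beta=\Delta^{-1}$,
$$K_x^*K_x=\tfrac14n_xn_{x+1}-s_xs_{x+1}-\tfrac1{2\Delta}\big(a_x^*b_x\,b_{x+1}^*a_{x+1}+\text{h.c.}\big)+\tfrac A2\,(n_{x+1}s_x-n_xs_{x+1}). \tag{3}$$
On $\mathcal H$ this equals $h_x$.

Exchanging $\alpha$ and $\beta$ changes only the sign of the last term of (3). The resulting operator, the antikink interaction, is again nonnegative. Therefore, for all boson numbers,
$$K_x^*K_x\ \ge\ A\,(n_{x+1}s_x-n_xs_{x+1}). \tag{4}$$

### Step 2. Square the Hamiltonian

The $K_x$ contain only annihilation operators, so they commute with each other. Also $[K_x,K_y^*]=0$ for $|x-y|\ge2$, and
$$\begin{aligned}
[K_x,K_x^*]&=\alpha^2(a_x^*a_x+b_{x+1}^*b_{x+1}+1)+\beta^2(b_x^*b_x+a_{x+1}^*a_{x+1}+1)\\
&=1+\tfrac12(n_x+n_{x+1})+A(s_x-s_{x+1}),\\
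[K_x,K_{x+1}^*]&=-\tfrac1{2\Delta}\,(a_{x+2}^*a_x+b_{x+2}^*b_x).
\end{aligned}$$

Fix $\psi\in\mathcal H$. For $1\le x\le L-1$ put
$$\varphi_x=K_x\psi,\qquad \langle Y\rangle_x=\langle\varphi_x,Y\varphi_x\rangle .$$
The vector $\varphi_x$ has $N-1$ bosons at each of the sites $x$ and $x+1$, and $N$ at every other site. We have $H\psi=\sum_xK_x^*\varphi_x$ and $\langle\psi,H\psi\rangle=\sum_x\|\varphi_x\|^2$.

Because $K_x\varphi_y=K_y\varphi_x$,
$$\langle K_x^*\varphi_x,K_y^*\varphi_y\rangle=\|K_y\varphi_x\|^2+\langle\varphi_x,[K_x,K_y^*]\varphi_y\rangle .$$
Summing over $x$ and $y$ gives
$$\|H\psi\|^2=\sum_{x,y}\|K_y\varphi_x\|^2+\sum_{x=1}^{L-1}\big\langle N+A(s_x-s_{x+1})\big\rangle_x-\sum_{x=1}^{L-2}C_x, \tag{5}$$
where
$$C_x=\Delta^{-1}\operatorname{Re}\Big(\langle a_{x+2}\varphi_x,\,a_x\varphi_{x+1}\rangle+\langle b_{x+2}\varphi_x,\,b_x\varphi_{x+1}\rangle\Big).$$

### Step 3. Apply Cauchy–Schwarz

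Let $t=A(N-1)/N$ and $r_\pm=\frac12(R/N\pm t)$. By the definition of $R$, we have $r_\pm>0$ and $4r_+r_-=\Delta^{-2}$. So for any vectors $u,v$,
$$\Delta^{-1}\operatorname{Re}\langle u,v\rangle\le r_\mp\|u\|^2+r_\pm\|v\|^2 .$$
Use the upper signs for the first term of $C_x$ and the lower signs for the second. At a site with $N$ bosons, $r_\mp a^*a+r_\pm b^*b=\frac R2\mp ts$. Hence
$$C_x\le\big\langle\tfrac R2-ts_{x+2}\big\rangle_x+\big\langle\tfrac R2+ts_x\big\rangle_{x+1}. \tag{6}$$

### Step 4. Absorb the spin terms

Apply (4) on the bond $(x+1,x+2)$ to $\varphi_x$, and on the bond $(x,x+1)$ to $\varphi_{x+1}$. The boson numbers are $(N-1,N)$ and $(N,N-1)$ respectively, so
$$\|K_{x+1}\varphi_x\|^2\ge N\langle As_{x+1}-ts_{x+2}\rangle_x,\qquad
\|K_x\varphi_{x+1}\|^2\ge N\langle ts_x-As_{x+1}\rangle_{x+1}.$$
Insert these in (6) and use $N\ge1$:
$$C_x\le\big\langle\tfrac R2-As_{x+1}\big\rangle_x+\big\langle\tfrac R2+As_{x+1}\big\rangle_{x+1}+\|K_{x+1}\varphi_x\|^2+\|K_x\varphi_{x+1}\|^2 .$$

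Sum over $1\le x\le L-2$, and add to the right side the two end terms $\langle\frac R2+As_1\rangle_1$ and $\langle\frac R2-As_L\rangle_{L-1}$. Both are nonnegative, because $R\ge A(N-1)$ and $|s|\le\frac{N-1}2$ at a site with $N-1$ bosons. We obtain
$$\sum_{x=1}^{L-2}C_x\ \le\ \sum_{x=1}^{L-1}\big\langle R+A(s_x-s_{x+1})\big\rangle_x+\sum_{x,y}\|K_y\varphi_x\|^2. \tag{7}$$
By (5) and (7),
$$\|H\psi\|^2\ge(N-R)\sum_x\|\varphi_x\|^2=\gamma_*\langle\psi,H\psi\rangle.\qquad\blacksquare$$

## 3. Proof of Theorem 2

The remaining arguments are standard, and we give them for completeness.

**The lower bound.** Let $\omega$ have zero energy. Since $h_x\ge0$, we have $\pi(h_x)\Omega=0$ for all $x$. Hence $H_\omega\pi(X)\Omega=\pi(H_\Lambda X)\Omega$ whenever the interval $\Lambda$ contains the support of $X$ and its neighbours. In particular $H_\omega\ge0$.

By the spectral theorem, $\gamma(\omega)\ge g$ if and only if $\|H_\omega\xi\|^2\ge g\langle\xi,H_\omega\xi\rangle$ for all $\xi$ in a core. Thus
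$$\gamma(\omega)\ge g\iff\omega\big(X^*(H_\Lambda^2-gH_\Lambda)X\big)\ge0\ \text{ for all such }X,\Lambda. \tag{8}$$
Theorem 1 now gives $\gamma(\omega)\ge\gamma_*$ for every zero-energy state, and so for every kink state.

**The upper bound.** The condition on the right of (8) is preserved by translations of $\omega$ and by weak-$*$ limits. For a kink state, $\omega(J-S^3_x)\to0$ as $x\to+\infty$. So in a window of fixed length moving to the right, the probability that all spins are up tends to $1$. The all-up state is therefore a limit of translates of $\omega$, and $\gamma_{\rm up}\ge\gamma_{\rm kink}$.

**The all-up state.** The GNS space has an orthonormal basis of configurations in which all but finitely many spins equal $J$. On these vectors the last term of (1) telescopes to zero, so
$$H_\omega=\Delta^{-1}\sum_x\big(J^2-\mathbf S_x\cdot\mathbf S_{x+1}\big)+(1-\Delta^{-1})\sum_x\big(J^2-S^3_xS^3_{x+1}\big).$$
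The first sum is nonnegative, by (3) with $\Delta=1$. The second is diagonal, with nonnegative terms. It is at least $2J$ on every configuration other than $\Omega$, because the bond just before the first lowered spin and the bond just after the last one each contribute at least $J$. Hence $H_\omega\ge2J(1-\Delta^{-1})$ on $\Omega^\perp$.

Conversely, let $e_x$ be the configuration with spin $J-1$ at $x$ and $J$ elsewhere. Then
$$H_\omega e_x=2Je_x-J\Delta^{-1}(e_{x-1}+e_{x+1}).$$
The unit vector $\ell^{-1/2}(e_1+\dots+e_\ell)\in\Omega^\perp$ therefore has energy $2J(1-\Delta^{-1})+2J/(\Delta\ell)$. Letting $\ell\to\infty$ gives $\gamma_{\rm up}=2J(1-\Delta^{-1})$. The same argument applies to the all-down state. $\blacksquare$

The last term of (1) drops out of $\sum_x[h_x,X]$, so the dynamics commutes with the global spin flip. The antikink states, which are the flipped kink states, thus have the same gap as the kinks.

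## Appendix. Linear growth in J

A sharper version of Step 4 gives the bound of [7] for the chain, with an explicit constant.

**Theorem 3.** *Theorems 1 and 2 remain true with $\gamma_*$ replaced by $\frac25JA^2(1-A)$.*

As $\Delta\downarrow1$, the ratio of this bound to the upper bound $\gamma_{\rm up}$ tends to $\frac25$.

*Proof.* Put $c=A^2(1-A)/5$. By (8), it suffices to show $H^2\ge NcH$. For $N\le4$ this follows from Theorem 1, because
$$\gamma_*=\frac{(2N-1)A^2}{N+R}\ge\Big(1-\frac1{2N}\Big)A^2\ge\frac{NA^2}5 .$$
So let $N\ge5$. Put $\kappa=(1-A)/3$ and $B=(1+\kappa)A<1$.

*A three-site inequality.* Suppose $\varphi$ has definite boson numbers $n_1,n_2,n_3\ge1$ at three consecutive sites, labelled $1,2,3$. We claim that
$$A\Big\langle\varphi,\Big((1+\kappa)\frac{s_2}{n_2}-\kappa\frac{s_1}{n_1}-\frac{s_3}{n_3}\Big)\varphi\Big\rangle\le\frac{2\|K_1\varphi\|^2}{n_1n_2}+\frac{2\|K_2\varphi\|^2}{n_2n_3}. \tag{9}$$
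Let
$$(f_1,f_2,f_3)=(a_1b_2b_3\varphi,\ b_1a_2b_3\varphi,\ b_1b_2a_3\varphi),$$
and define $g_1,g_2,g_3$ in the same way with $a$ and $b$ exchanged. Then
$$\begin{aligned}
n_3\|K_1\varphi\|^2&=\|\alpha f_1-\beta f_2\|^2+\|\alpha g_2-\beta g_1\|^2,\\
n_1\|K_2\varphi\|^2&=\|\alpha f_2-\beta f_3\|^2+\|\alpha g_3-\beta g_2\|^2,\\
n_1n_2n_3\big\langle\varphi,(\tfrac{s_i}{n_i}-\tfrac{s_j}{n_j})\varphi\big\rangle&=\|f_i\|^2-\|f_j\|^2-\|g_i\|^2+\|g_j\|^2 .
\end{aligned}$$
So the right side of (9) minus the left side, multiplied by $n_1n_2n_3$, equals
$$\sum_{i,j}\big(M^+_{ij}\langle f_i,f_j\rangle+M^-_{ij}\langle g_i,g_j\rangle\big),\qquad
M^\pm=\begin{pmatrix}1\pm B&-\Delta^{-1}&0\\-\Delta^{-1}&2\mp B&-\Delta^{-1}\\0&-\Delta^{-1}&1\end{pmatrix}.$$
The submatrix of $M^\pm$ on the indices $1,3$ is positive definite. Since $\kappa+A\le1$,
$$\det M^\pm=A^2(2\pm B)-B^2\ \ge\ A^2\big(1-A-\kappa(2+\kappa+A)\big)\ge0 .$$
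Hence $M^\pm\ge0$, which proves (9).

*New parameters.* Step 3 needs only $R>0$ and $R^2/N^2\ge\Delta^{-2}+t^2$. So (6) also holds with
$$t=\frac{A(N-1)}{N(1+2\kappa)},\qquad R=N(1-c).$$
Indeed, $A^2-t^2\ge2\kappa A^2/(1+2\kappa)\ge2c$, and therefore $\Delta^{-2}+t^2\le1-2c\le(1-c)^2$.

*Absorbing the spin terms.* Put
$$u_x=\frac{(1+\kappa)s_x-\kappa s_{x+1}}{1+2\kappa},\qquad v_x=\frac{(1+\kappa)s_{x+1}-\kappa s_x}{1+2\kappa},$$
so that $u_x-v_x=s_x-s_{x+1}$. Apply (9) to $\varphi_x$ at the sites $x,x+1,x+2$ and multiply by $(N-1)/(1+2\kappa)$. Since $N\ge5$,
$$\langle Av_x-ts_{x+2}\rangle_x\le\tfrac12\|K_x\varphi_x\|^2+\tfrac12\|K_{x+1}\varphi_x\|^2\qquad(x\le L-2).$$
Reflecting the chain while exchanging $a$ and $b$ permutes the $K_y$ and reverses the signs of the $s_y$. This gives
$$\langle ts_{x-1}-Au_x\rangle_x\le\tfrac12\|K_x\varphi_x\|^2+\tfrac12\|K_{x-1}\varphi_x\|^2\qquad(x\ge2).$$

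Sum (6) over $x$ and insert these bounds. Add the end terms $\langle\frac R2+Au_1\rangle_1$ and $\langle\frac R2-Av_{L-1}\rangle_{L-1}$, which are nonnegative because $R\ge AN$. The result is (7) with the new $R$. By (5), $H^2\ge(N-R)H=NcH$. $\blacksquare$
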